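\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Mixed Beauville $2$-groups via skew power series]{A short proof
  that an infinite family of $2$-groups has mixed Beauville structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Barker, Boston, Peyerimhoff and Vdovina found mixed Beauville
  structures on a sequence of $2$-groups $G_k$, for all $k \ge 3$
  other than the powers of $2$. They also proved that the resulting
  surface is real for $k=3$, and is not biholomorphic to its complex
  conjugate for larger $k$. We give a short, computer-free proof of
  all these statements. The generators of $G_k$ are written as
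  binomials $1+at$ in a skew power series ring over $\F_8$, where one
  conjugation formula replaces the original case analysis.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a simple proof of the theorem
of Barker, Boston, Peyerimhoff and Vdovina \cite{BBPV2}, which provided
the first {\em infinite family} of $2$-groups with mixed Beauville
structures.

A mixed Beauville structure $u=(G,H,T)$ consists of a finite group
$G$, a subgroup $H$ of index $2$ and a generating pair $T$ of $H$,
subject to conditions which make $G$ act freely on the square of a
certain curve. The quotient is a rigid surface $S(u)$. These structures
were introduced by Bauer, Catanese and Grunewald \cite{BCG1}, whose
examples were later generalised by Fairbairn and Pierro \cite{FP}.
Both constructions rely on elements of coprime orders and so yield no
$2$-groups. Two examples of order $2^8$ were found by computer in
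\cite{BCG2}, and five larger $2$-groups in \cite{BBPV1}.

The groups of \cite{BBPV2} are finite quotients $G_k$ of
\begin{equation} \label{eq:pres}
G = \langle x_0,\dots,x_6 \mid x_i x_{i+1} x_{i+3} = \id
\ \ (i \in \Z/7\Z) \rangle,
\end{equation}
a group studied in \cite{EH}, \cite{CMSZ} and \cite{PV}. We recall their
definition in Section \ref{sec:groups}. Write $H_k$ for the image of
$H = \langle x_0,x_1 \rangle$ in $G_k$, and $T_k$ for the image of the
pair $(x_0,x_1)$. The result to be proved is the following.

\begin{thm}[{\cite[Theorem 1]{BBPV2}}] \label{thm:main}
  If $k \ge 3$ is not a power of $2$, then $u_k = (G_k,H_k,T_k)$ is a
  mixed Beauville structure. For these $k$, furthermore:
  \begin{itemize}
  \item[(i)] if $k=3$, then $S(u_k)$ is real;
  \item[(ii)] if $k>3$, then there is no biholomorphism between
    $S(u_k)$ and $\overline{S(u_k)}$.
  \end{itemize}
\end{thm}

Our proof takes place in the ring of power series over $\F_8$ with the
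rule $ta = a^2t$. Modulo central factors, $x_i$ becomes $1+\theta^i t$,
where $\theta^3=\theta+1$, and $G_k$ arises by discarding all terms of
degree above $k$. Since the characteristic is $2$, we have
$$ (1+\theta^i t)^q = 1 + (\theta^i t)^q $$
for every power $q$ of $2$. So the $2$-powers of the generators are
known exactly, and one commutator calculation decides which of them can
be conjugate, and by what elements (Proposition \ref{prop:key}). This
is the main step for the Beauville property. It is also the main step
for (ii): an automorphism inverting $x_0$ and $x_1$ would force $x_0^4$
and $x_1^3$ to commute, which the same proposition forbids for $k>4$.

Let us compare this with earlier work. The only previous proof known
to us is that of \cite{BBPV2}. It lists the possible first two
non-trivial diagonals of all powers of six block Toeplitz matrices,
follows them through twelve conjugation schemes, and obtains (i) and
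(ii) from Magma. We keep its idea that two leading terms suffice, and
Section \ref{sec:C} is its argument in new coordinates. The algebra we
use is not new either. It is a completion of the cyclic algebra behind
the lattices of \cite{CMSZ} and \cite{CS}. Up to conventions, the
binomial generators, their symmetries and their conjugation matrices
are those of Lubotzky, Samuels and Vishne \cite[Sections 3 and
4]{LSV}, and Peyerimhoff and Vdovina \cite{PV} derived the Toeplitz
matrices from them. Computing commutators by leading terms in a local
division algebra is classical (see, e.g., \cite{R}). The equality
$[G:H]=2$ and the two relations in Lemma \ref{lem:rel} occur in
\cite[Section 2]{PV}. Our contribution is to run the whole argument
inside the algebra, and to prove (i) and (ii) by hand.

The only result we quote without proof is the general reality
criterion of \cite{BCG1}. The only table, in Appendix \ref{app},
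confirms that our groups are exactly those defined numerically in
\cite{BBPV2}.

\section{Mixed Beauville structures and their surfaces}
\label{sec:beauville}

In this section only, $G$ is an arbitrary finite group and $H$ is a
subgroup of index $2$. Given $T=(x_0,x_1) \in H \times H$, let
$\Sigma(T)$ be the set of all $H$-conjugates of powers of $x_0$, $x_1$
and $(x_0x_1)^{-1}$. One calls $u=(G,H,T)$ a {\em mixed Beauville
structure} if
\begin{itemize}
\item[(A)] $H = \langle x_0,x_1 \rangle$;
\item[(B)] $\Sigma(T) \cap g_0 \Sigma(T) g_0^{-1} = \{\id\}$ for some
  $g_0 \in G \setminus H$;
\item[(C)] no element of $G \setminus H$ has its square in $\Sigma(T)$.
\end{itemize}
The pair $T$ determines a Galois covering $C_T \to {\mathbb P}^1$ with
group $H$ and three branch points. By (B) and (C), the group $G$ acts
freely on $C_T \times C_T$, with $G \setminus H$ exchanging the
factors, and $S(u)$ is the quotient. A surface $S$ is {\em real} if it
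has an antiholomorphic involution, that is, a biholomorphism
$S \to \overline S$ whose square is the identity.

We need the following two parts of the reality criterion
\cite[Proposition 4.7 and Lemma 2.4]{BCG1}.
\begin{itemize}
\item[(a)] If $S(u)$ is biholomorphic to $\overline{S(u)}$, then some
  $\psi \in {\rm Aut}(G)$ sends $(x_0,x_1)$ to one of the pairs
  $$
  \begin{array}{lll}
  (x_0^{-1},x_1^{-1}), & (x_1^{-1},x_1x_0), & (x_1x_0,x_0^{-1}), \\[2pt]
  (x_1^{-1},x_0^{-1}), & (x_0^{-1},x_1x_0), & (x_1x_0,x_1^{-1}).
  \end{array}
  $$
\item[(b)] If some $\psi \in {\rm Aut}(G)$ with $\psi^2=\id$ inverts
  both $x_0$ and $x_1$, then $S(u)$ is real.
\end{itemize}
The last two pairs in (a) are conjugate to $(x_0^{-1},x_0x_1)$ and
$(x_0x_1,x_1^{-1})$. After composing with an inner automorphism, we may
therefore assume in (a) that $\psi$ sends $(x_0,x_1,(x_0x_1)^{-1})$ to
a cyclic rotation of one of the triples
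\begin{equation} \label{eq:triples}
(x_0^{-1},x_1^{-1},x_1x_0), \qquad (x_1^{-1},x_0^{-1},x_0x_1).
\end{equation}

\section{The groups $G_k$ and $H_k$ as groups of power series}
\label{sec:groups}

From now on $G$ is the group \eqref{eq:pres}. It is generated by
$x_0,x_1,x_2$, and its subgroup $H$ contains $x_3=(x_0x_1)^{-1}$.

We first recall the definition of $G_k$ from \cite{PV} and
\cite{BBPV2}. Encode a $3 \times 3$ matrix over $\F_2$ by the integer
whose nine binary digits are its entries, read row by row. For triples
$A_1,\dots,A_5$ of such blocks, let $M_0(A_1,\dots,A_5)$ be the
infinite upper unitriangular block matrix whose $d$-th upper diagonal
repeats $A_d$ periodically for $d \le 5$ and is zero for $d>5$. The
group $G$ is represented by
{\small
\begin{equation} \label{eq:matrices}
\begin{aligned}
x_0 &\mapsto M_0([11,11,11],[17,17,17],[26,26,26],[11,11,0],[17,0,0]), \\
x_1 &\mapsto M_0([23,224,138],[59,136,495],[26,488,227],[23,224,0],[59,0,0]),\\
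x_2 &\mapsto M_0([46,68,217],[12,194,363],[26,326,77],[46,68,0],[12,0,0]).
\end{aligned}
\end{equation}
}%
The elements whose first $k$ upper diagonals vanish form a normal
subgroup $G^k$, and $G_k = G/G^k$. We keep the names $x_i$ in these
quotients.

Now we describe the model in which we shall work. Let
$\F_8 = \F_2(\theta)$, where
$$ \theta^3 = \theta+1, \quad \theta^4 = \theta^2+\theta, \quad
\theta^5 = \theta^2+\theta+1, \quad \theta^6 = \theta^2+1, \quad
\theta^7=1. $$
The trace $\Tr(a) = a+a^2+a^4$ satisfies $\Tr(a^2)=\Tr(a)$, $\Tr(1)=1$
and $\Tr(\theta)=0$. Let $D$ be the division ring of Laurent series
$\sum a_n t^n$ over $\F_8$, multiplied according to
$$ t a = a^2 t \qquad (a \in \F_8). $$
We write $v$ for the $t$-adic valuation and $O(t^n)$ for any element
with $v \ge n$. The subfield $K = \F_2((t^3))$ is central, and
\begin{equation} \label{eq:cube}
(at)^2 = a^3t^2, \qquad (at)^3 = t^3 \qquad (a \in \F_8^\times).
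\end{equation}
Let $U$ be the group of all series $1+O(t)$, let $U^k$ be its normal
subgroup of all series $1+O(t^{k+1})$, and let $Z = U \cap K$. Put
$$ X_i = 1+\theta^i t \in U \qquad (i \in \Z/7\Z). $$
With $r = \theta^3 t$ we have
\begin{equation} \label{eq:X0X1}
X_0X_1 = 1+\theta^3t+\theta^2t^2 = 1+r+r^2,
\end{equation}
so $X_0X_1X_3 = 1+r^3 = 1+t^3 \in Z$. As
$\theta^{-1}X_i\theta = X_{i+1}$, all the products $X_iX_{i+1}X_{i+3}$
lie in $Z$. Hence $x_i \mapsto X_i$ defines a homomorphism $G \to U/Z$.

\begin{prop} \label{prop:model}
  For every $k \ge 1$, this homomorphism induces an embedding
  $G_k \hookrightarrow U/ZU^k$.
\end{prop}

\begin{proof}
  Put $s = t^3/(1+t^3)$, so that $K = \F_2((s))$. For $Y \in U$,
  $0 \le j \le 2$ and $c \in \F_8$, expand
  \begin{equation} \label{eq:expand}
  Y (t^{-j}c)\, Y^{-1} = \sum_{n} \sum_{i=0}^2 s^n t^{-i}\, C_n^{ij}(c).
  \end{equation}
  Each $C_n^{ij}$ is an $\F_2$-linear map of $\F_8$, which we regard as
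  a $3 \times 3$ matrix in the basis $1,\theta,\theta^2$. With
  $C_n=(C_n^{ij})_{i,j}$, the series $\sum C_ns^n$ is the $9 \times 9$
  matrix of the $K$-linear map $w \mapsto YwY^{-1}$. Form the Toeplitz
  matrix $M(Y) = (C_{n-m})_{m,n \ge 0}$. The block $C_n^{ij}$ belongs to
  the diagonal with index
  $$ 3n+j-i = v(s^nt^{-i}) - v(t^{-j}). $$
  Conjugation by $Y$ preserves leading terms, so the blocks of negative
  index vanish and those of index $0$ are the identity. Thus $M$ is a
  homomorphism from $U/Z$ to the upper unitriangular block matrices.
  Evaluating \eqref{eq:expand} for $Y=X_0,X_1,X_2$ gives precisely the
  matrices \eqref{eq:matrices}; see Appendix \ref{app}.

  It remains to see that the first $k$ upper diagonals of $M(Y)$ vanish
  if and only if $Y \in ZU^k$. Their vanishing means that
  $v(Yw-wY) > v(w)+k$ for all $w = t^{-j}c \neq 0$, which certainly
  holds for $Y \in ZU^k$. Conversely, suppose it holds for
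  $Y = \sum a_nt^n$. From
  $$ Y\theta - \theta Y = \sum a_n(\theta^{2^n}-\theta)t^n, \qquad
  Yt^{-1}-t^{-1}Y = \sum (a_n-a_n^4)t^{n-1} $$
  we read off, for $n \le k$, that $a_n = 0$ unless $3 \mid n$, and that
  $a_n \in \F_2$. So $Y \in ZU^k$.
\end{proof}

No matrices are needed after this point. We regard $G_k$ as a subgroup
of the finite $2$-group $U/ZU^k$. Since $Z \subset U^2$, an element of
$G_k$ with $k \ge 2$ has well defined coefficients of $t$ and $t^2$. The
coefficient of $t$ is a homomorphism
$$ \alpha: G_k \to (\F_8,+), \qquad \alpha(x_i) = \theta^i. $$
It is onto, and it maps $H_k$ onto the subgroup
$V = \{0,1,\theta,\theta^3\}$.

\begin{lemma} \label{lem:index}
  We have $H_k = \alpha^{-1}(V)$ and $[G_k:H_k]=2$.
\end{lemma}

\begin{proof}
  It suffices to show that $[G:H] \le 2$. Read cyclically, the
  relations \eqref{eq:pres} show that $H$ contains
  $$ x_2x_6,\ x_4x_6,\ x_5x_6 \qquad \text{and} \qquad
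  x_2x_4,\ x_4x_5,\ x_5x_2. $$
  The first three products give $Hx_j = Hx_6^{-1}$ for $j=2,4,5$, and
  the last three then give $Hx_j^{-1} = Hx_6^{-1}$ for the same $j$. So
  $x_2,x_4,x_5$ all interchange the cosets $H$ and $Hx_6^{-1}$. These
  three elements generate $G$, because $x_0 = (x_4x_5)^{-1}$ and
  $x_1 = (x_2x_4)^{-1}$. Hence there are no other cosets.
\end{proof}

\section{The $2$-powers of the generators}

Let $q \in \{1,2,4,\dots\}$ and $p = \theta^it$, so that
$X_i^q = 1+p^q$. Every $Y \in U$ has the form $Y = 1+ep+O(t^2)$ with
$e \in \F_8$. Since $Yp^qY^{-1} = p^q+(Yp^q-p^qY)Y^{-1}$ and
$p^qe = e^{2^q}p^q$, we obtain the basic formula
\begin{equation} \label{eq:conj}
Y X_i^q\, Y^{-1} = 1 + p^q + (e+e^{2^q})\,p^{q+1} + O(t^{q+2}).
\end{equation}

\begin{prop} \label{prop:key}
  Let $q<k$ be a power of $2$, and suppose that
  $g x_i^q g^{-1} = x_j^q$ in $G_k$. Then $i=j$ and
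  $\alpha(g) \in \{0,\theta^i\}$.
\end{prop}

\begin{proof}
  Let $Y$ represent $g$, so that $\alpha(g) = e\theta^i$, and put
  $p_1 = \theta^jt$. By assumption, \eqref{eq:conj} equals
  $z(1+p_1^q)+O(t^{q+2})$ for some $z \in Z$, and necessarily
  $z = 1+O(t^q)$. Now $z$ is a series in $t^3=p^3$ over $\F_2$, and
  $3 \nmid q$. Hence $z = 1+\varepsilon p^{q+1}+O(t^{q+2})$ with
  $\varepsilon \in \F_2$. Comparing terms gives
  $$ p^q = p_1^q, \qquad e+e^{2^q} = \varepsilon. $$
  We also have $p^3=p_1^3$, and $q$ is prime to $3$, so $p=p_1$ and
  $i=j$. Taking traces in the second equation gives $\varepsilon=0$. Thus
  $e$ is fixed by $a \mapsto a^{2^q}$, a generator of
  ${\rm Gal}(\F_8/\F_2)$, and so $e \in \F_2$.
\end{proof}

\section{Verification of property (C)}
\label{sec:C}

Let $k \ge 2$, and suppose that $g \in G_k$ satisfies
$g^2 = hx_i^nh^{-1}$ with $h \in H_k$ and $i \in \{0,1,3\}$. Applying
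$\alpha$ shows that $n$ is even, so $g^2=y^2$ for some $y \in H_k$.
Since
$$ (1+at+O(t^2))^2 = 1+a^3t^2+O(t^3), $$
it follows that $\alpha(g)^3 = \alpha(y)^3$. Cubing is a bijection of
$\F_8$, so $\alpha(g)=\alpha(y) \in V$, and $g \in H_k$ by Lemma
\ref{lem:index}. This proves (C).

\section{Verification of property (B)}
\label{sec:B}

Let $k \ge 3$ not be a power of $2$, and let $q$ be the power of $2$
with $q<k<2q$. Then $X_i^{2q} \in U^k$, whereas $X_i^q \notin ZU^k$
because $3 \nmid q$. So $x_i$ has order $2q$ in $G_k$, and $x_i^q$ is
the only involution in $\langle x_i \rangle$.

Let $g_0 \in G_k$, and suppose that
$\Sigma(T_k) \cap g_0\Sigma(T_k)g_0^{-1} \neq \{\id\}$. This set is
closed under taking powers, so it contains an involution. Hence
$$ h x_j^q h^{-1} = (g_0h')\, x_i^q\, (g_0h')^{-1} $$
for some $h,h' \in H_k$ and $i,j \in \{0,1,3\}$. Proposition
\ref{prop:key} gives
$\alpha(h^{-1}g_0h') \in \{0,\theta^i\} \subset V$, so $g_0 \in H_k$.
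Thus (B) holds for every $g_0 \in G_k \setminus H_k$.

\section{Completing the proof}

Property (A) holds by the definition of $H_k$. Together with Lemma
\ref{lem:index} and the last two sections, this shows that $u_k$ is a
mixed Beauville structure whenever $k \ge 3$ is not a power of $2$. We
turn to the two statements about $S(u_k)$.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm (i)}]
  Write $(a,b,c)$ for the class of $1+at+bt^2+ct^3$ in $U/U^3$. The
  product of $(a,b,c)$ and $(a_1,b_1,c_1)$ is
  $$ (a+a_1,\ b+b_1+aa_1^2,\ c+c_1+ab_1^2+ba_1^4). $$
  Put
  $$ \ell(a) = \theta a+\theta^3a^2, \qquad
  f(a,b) = \theta^2b+\theta^3b^2+\theta^5(b^4+a^5), $$
  and, for an additive map $m:\F_8 \to \F_8$ to be chosen, define
  $$ \psi(a,b,c) = (a,\ b+\ell(a),\ c+f(a,b)+m(a)). $$
  As $\ell$ and $m$ are additive, $\psi$ is a homomorphism provided that
  $$ f(a+a_1,\,b+b_1+aa_1^2)+f(a,b)+f(a_1,b_1)
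  = a\,\ell(a_1)^2+\ell(a)\,a_1^4. $$
  This holds, since both sides expand to
  $\theta^2aa_1^2+\theta^3a^2a_1^4+\theta^5aa_1^4$. Moreover $\psi$
  fixes every $(0,0,c)$, so it descends to $U/ZU^3$.

  We have $\ell(1)=1$, $\ell(\theta)=\theta^3$ and $\ell(\theta^5)=0$.
  Since $1,\theta,\theta^5$ is a basis of $\F_8$ over $\F_2$, we can
  choose $m$ so that
  $$ \psi(X_0) = (1,1,1), \qquad \psi(X_1) = (\theta,\theta^3,1), \qquad
  \psi(X_5) = (\theta^5,0,0). $$
  These are the classes of $X_0^{-1}$, $X_1^{-1}$ and $X_5$. As
  $\theta^5 \notin V$, the elements $x_0,x_1,x_5$ generate $G_3$.
  Therefore $\psi$ maps $G_3$ to itself, inverts $x_0$ and $x_1$, and
  satisfies $\psi^2=\id$ on $G_3$. By criterion (b) of Section
  \ref{sec:beauville}, $S(u_3)$ is real.
\end{proof}

For (ii) we use two relations.

\begin{lemma} \label{lem:rel}
  In every $G_k$ we have
  $$ (x_0x_1)^3x_0 = x_0^4x_1^3 \qquad \text{and} \qquad
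  x_2x_0x_2^{-1} = x_0^{-1}x_1^2. $$
\end{lemma}

\begin{proof}
  By \eqref{eq:X0X1}, $(X_0X_1)^3 = 1+r+r^3+r^5+r^6$. Using
  \eqref{eq:cube}, we get
  \begin{align*}
  (X_0X_1)^3X_0 &= (1+\theta^3t+t^3+\theta^2t^5+t^6)(1+t) \\
  &= 1+\theta t+\theta^3t^2+t^3+t^4+\theta^2t^5+\theta^6t^6+t^7 \\
  &= (1+t^4)(1+\theta t+\theta^3t^2+t^3) = X_0^4X_1^3.
  \end{align*}
  The second relation follows from
  $X_0X_2X_0 = 1+\theta^2t+\theta^3t^2+\theta^4t^3 = X_1^2X_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm (ii)}]
  Here $k \ge 5$. Suppose that $S(u_k)$ is biholomorphic to
  $\overline{S(u_k)}$. By criterion (a), some automorphism $\psi$ of
  $G_k$ sends $(x_0,x_1,x_3)$ to a cyclic rotation of one of the triples
  \eqref{eq:triples}. Conjugation by $\theta^{-1}t$ preserves $U$ and
  $ZU^k$ and sends $X_i$ to $X_{2i+1}$. It therefore induces an
  automorphism of $G_k$ with $x_0 \mapsto x_1 \mapsto x_3 \mapsto x_0$.
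  Precomposing $\psi$ with a power of this automorphism, we can undo the
  rotation. The anti-automorphism $\tau(g) = \psi(g)^{-1}$ then either
  fixes $x_0$ and $x_1$ or interchanges them.

  Suppose that $\tau$ fixes $x_0$ and $x_1$. The word $(x_0x_1)^3x_0$ is
  a palindrome, so $\tau$ fixes it too. The first relation of Lemma
  \ref{lem:rel} gives
  $$ x_0^4x_1^3 = \tau(x_0^4x_1^3) = x_1^3x_0^4. $$
  Proposition \ref{prop:key} with $q=4<k$ now yields
  $\alpha(x_1^3) \in \{0,1\}$. This is false, as $\alpha(x_1^3)=\theta$.

  Suppose that $\tau$ interchanges $x_0$ and $x_1$. Applying $\tau$ to
  the second relation shows that $x_0^2x_1^{-1}$ is conjugate to $x_1$.
  With $p=\theta t$ we have $t^2 = \theta^4p^2$, and hence
  $$ X_0^2X_1^{-1} = 1+p+(1+\theta^4)p^2+O(t^3). $$
  By \eqref{eq:conj} with $q=1$, it follows that $1+\theta^4 = e+e^2$ for
  some $e \in \F_8$. But the left side has trace $1$ and the right side
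  has trace $0$. Both cases are impossible, and Theorem \ref{thm:main}
  is proved.
\end{proof}

\begin{rmk}
  The closing remark of \cite{BBPV2} points out how little room there
  seems to be for property {\rm (B)}. Formula \eqref{eq:conj} explains
  why there is enough. The coefficients $e+e^{2^q}$ fill the plane of
  trace zero in $\F_8$, and passing to the quotient by $Z$ removes at
  most the complementary line $\F_2$. If $k=q$, however, the term of
  degree $q+1$ is lost. Then $x_0^q$ is a central involution of $G_k$
  and {\rm (B)} fails, in agreement with \cite[Section 4]{BBPV2}.
\end{rmk}

\appendix

\section{The matrices of $X_0,X_1,X_2$}
\label{app}

We evaluate \eqref{eq:expand} for $Y=1+p$, where $p=at$ and
$a \in \F_8^\times$; compare the formula for conjugation by $b_u$ in
\cite[Section 4]{LSV}. Define $\F_2$-linear maps of $\F_8$ by
$$ Q(c) = (ac)^4, \qquad L_j(c) = a^{2^{j+2}}c+(ac)^4 \quad (j=0,1,2). $$
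From $ct = tc^4$ we get $(t^nc)p = t^{n+1}Q(c)$, and
$pw+wp = t^{1-j}L_j(c)$ for $w=t^{-j}c$. Since
$Y^{-1} = (1+p+p^2)/(1+t^3)$, this gives
$$ YwY^{-1} = w+(pw+wp)Y^{-1}
= w+\sum_{d=1}^3 \frac{t^{d-j}}{1+t^3}\,Q^{d-1}L_j(c). $$
The fraction equals $(1+s)\,t^{-(j-d)}$ if $d \le j$, and
$s\,t^{-(j-d+3)}$ if $d>j$. So the block $Q^{d-1}L_j$ appears in the
columns congruent to $j$ modulo $3$ (counted from $0$), on the diagonal
$d$, and also on the diagonal $d+3$ if $d \le j$. That is,
\begin{multline*}
M(Y) = M_0\big([L_1,L_2,L_0],\,[QL_2,QL_0,QL_1],\\
[Q^2L_0,Q^2L_1,Q^2L_2],\,[L_1,L_2,0],\,[QL_2,0,0]\big).
\end{multline*}
For each block, the table lists the images of $1,\theta,\theta^2$,
which are its columns, followed by its code. For example,
$(\theta,1,1)$ has the rows $011$, $100$, $000$ and the code $224$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c|cr|cr|cr}
 & \multicolumn{2}{c|}{a=1} & \multicolumn{2}{c|}{a=\theta}
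 & \multicolumn{2}{c}{a=\theta^2} \\ \hline
L_1 & (0,\theta^2,\theta^4) & 11 & (\theta^2,\theta^4,\theta^2) & 23
    & (\theta^4,\theta^2,\theta) & 46 \\
L_2 & (0,\theta^2,\theta^4) & 11 & (\theta,1,1) & 224
    & (\theta^2,0,1) & 68 \\
L_0 & (0,\theta^2,\theta^4) & 11 & (0,\theta^6,\theta) & 138
    & (0,\theta^3,\theta^5) & 217 \\ \hline
QL_2 & (0,\theta,\theta^2) & 17 & (\theta,\theta^4,\theta^4) & 59
    & (\theta^2,0,\theta) & 12 \\
QL_0 & (0,\theta,\theta^2) & 17 & (0,1,\theta) & 136
    & (0,\theta^6,1) & 194 \\
QL_1 & (0,\theta,\theta^2) & 17 & (\theta^5,\theta^6,\theta^5) & 495
    & (\theta^3,\theta^2,\theta^5) & 363 \\ \hline
Q^2L_0 & (0,\theta^4,\theta) & 26 & (0,\theta^4,\theta) & 26
    & (0,\theta^4,\theta) & 26 \\
Q^2L_1 & (0,\theta^4,\theta) & 26 & (\theta^3,1,\theta^3) & 488
    & (\theta^6,\theta^2,1) & 326 \\
Q^2L_2 & (0,\theta^4,\theta) & 26 & (\theta,\theta^6,\theta^6) & 227
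    & (\theta^2,0,\theta^5) & 77
\end{array}$
\end{center}

\smallskip

These are the entries of \eqref{eq:matrices}.

\begin{thebibliography}{BBPV2}

\bibitem[BBPV1]{BBPV1} N.~Barker, N.~Boston, N.~Peyerimhoff and
  A.~Vdovina, {\em New examples of Beauville surfaces},
  Monatsh. Math. {\bf 166} (2012), 319--327.

\bibitem[BBPV2]{BBPV2} N.~Barker, N.~Boston, N.~Peyerimhoff and
  A.~Vdovina, {\em An infinite family of $2$-groups with mixed Beauville
  structures}, Int. Math. Res. Not. IMRN 2015, no.~11, 3598--3618;
  arXiv:1304.4480.

\bibitem[BCG1]{BCG1} I.~Bauer, F.~Catanese and F.~Grunewald,
  {\em Beauville surfaces without real structures}, in: Geometric
  methods in algebra and number theory, Progr. Math. {\bf 235},
  Birkh\"auser, 2005, 1--42; arXiv:math/0408025.

\bibitem[BCG2]{BCG2} I.~Bauer, F.~Catanese and F.~Grunewald,
  {\em The classification of surfaces with $p_g=q=0$ isogenous to a
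  product of curves}, Pure Appl. Math. Q. {\bf 4} (2008), 547--586.

\bibitem[CMSZ]{CMSZ} D.~I.~Cartwright, A.~M.~Mantero, T.~Steger and
  A.~Zappa, {\em Groups acting simply transitively on the vertices of a
  building of type $\widetilde A_2$, I}, Geom. Dedicata {\bf 47} (1993),
  143--166.

\bibitem[CS]{CS} D.~I.~Cartwright and T.~Steger, {\em A family of
  $\widetilde A_n$-groups}, Israel J. Math. {\bf 103} (1998), 125--140.

\bibitem[EH]{EH} M.~Edjvet and J.~Howie, {\em Star graphs, projective
  planes and free subgroups in small cancellation groups},
  Proc. London Math. Soc. (3) {\bf 57} (1988), 301--328.

\bibitem[FP]{FP} B.~Fairbairn and E.~Pierro, {\em New examples of mixed
  Beauville groups}, arXiv:1404.7303.

\bibitem[LSV]{LSV} A.~Lubotzky, B.~Samuels and U.~Vishne, {\em Explicit
  constructions of Ramanujan complexes of type $\widetilde A_d$},
  European J. Combin. {\bf 26} (2005), 965--993; arXiv:math/0406217.

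\bibitem[PV]{PV} N.~Peyerimhoff and A.~Vdovina, {\em Cayley graph
  expanders and groups of finite width}, J. Pure Appl. Algebra
  {\bf 215} (2011), 2780--2788; arXiv:0809.1560.

\bibitem[R]{R} C.~Riehm, {\em The norm $1$ group of a
  $\mathfrak p$-adic division algebra}, Amer. J. Math. {\bf 92} (1970),
  499--523.

\end{thebibliography}

\end{document}
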